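\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}

\title{A direct construction of local minimizers\\ for the critical NLS energy on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pierotti, Soave and Verzini proved that, on a class of non-compact metric graphs, the mass-critical NLS energy has constrained local minimizers for masses just below the critical one, where no ground state exists. We give a short and elementary proof of their theorem. Compactness comes from minimizing on a ball of $L^2$, and the lower bounds on the energy come from completing a square. The argument needs no Palais--Smale sequences, no rearrangements, no maximum principle and no existence theory for ground states. It also covers more graphs, among them all those with a bounded edge and at least three half-lines.
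\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35R02; 35Q55; 49J40.}

\section{Introduction}

Let $\cG$ be a connected metric graph with finitely many edges, of which $m\ge1$ are half-lines. We write $H^1(\cG)$ for the space of real continuous functions that are $H^1$ on each edge, and $\|\cdot\|_p$ for the norm of $L^p(\cG)$. We study the critical nonlinear Schr\"odinger (NLS) energy
\[
E(u)=E(u,\cG)=\frac12\int_\cG|u'|^2-\frac16\int_\cG|u|^6
\qquad\text{on}\qquad
H^1_\mu(\cG):=\left\{u\in H^1(\cG):\ \|u\|_2^2=\mu\right\}.
\]
Its constrained critical points solve $u''+|u|^4u=\lambda u$ with Kirchhoff conditions at the vertices, so they are profiles of standing waves of the quintic Schr\"odinger equation.

Following Adami, Serra and Tilli \cite{AST2}, one defines the \emph{critical mass} $\mu_\cG$ by requiring that $3/\mu_\cG^2$ be the best constant $C$ in the Gagliardo--Nirenberg inequality $\|u\|_6^6\le C\|u\|_2^4\|u'\|_2^2$. Thus
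\begin{equation}\label{coerc}
E(u)\ge\frac12\left(1-\frac{\|u\|_2^4}{\mu_\cG^2}\right)\|u'\|_2^2\qquad\text{for all }u\in H^1(\cG).
\end{equation}
The half-line and the line are the extreme cases \cite[Prop.~2.3]{AST2}:
\begin{equation}\label{range}
\frac{\pi\sqrt3}{4}=\mu_{\R^+}\le\mu_\cG\le\mu_\R=2\mu_{\R^+}.
\end{equation}
Global minimizers on $H^1_\mu(\cG)$, or ground states, never exist when $\mu<\mu_\cG$. For $\mu\ge\mu_\cG$ their existence is studied in \cite{AST2} through a classification of graphs into four types.

Pierotti, Soave and Verzini \cite{PSV} found that \emph{local} minimizers may exist below $\mu_\cG$. As in their paper, we assume that no vertex has degree $2$, since such a vertex can be erased by merging two edges. We let $\cG\setminus\ell$ be the graph left after deleting a half-line $\ell$.

\begin{theorem}[{\cite[Thm.~1.1]{PSV}}]\label{thm:PSV}
Suppose that
\begin{enumerate}
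\item $\cG$ has a bounded edge and $m\ge2$;
\item $\mu_{\cG\setminus\ell}=\mu_\cG$ for each half-line $\ell$ of $\cG$.
\end{enumerate}
Then there is $\bar\mu\in(0,\mu_\cG)$ such that, whenever $\bar\mu<\mu<\mu_\cG$, the restriction of $E$ to $H^1_\mu(\cG)$ has a local minimizer, which is in particular a critical point.
\end{theorem}

Local minimizers have since been obtained for localized nonlinearities \cite{Li} and on products of $\R^N$ with a compact graph \cite{SVV}, but we know of no proof of Theorem~\ref{thm:PSV} other than the original one. That proof minimizes $E$ among the functions of $H^1_\mu(\cG)$ that keep enough mass on the bounded edges. Compactness is obtained from Ekeland's principle, the equation and the positivity of the weak limit, rearrangement and rescaling on each half-line, and the sign of the Lagrange multiplier. The energy estimates are carried out for two families of graphs. The reduction to these families rests on the classification and the existence theorems of \cite{AST2}.

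The purpose of this note is to give a proof that needs none of these tools. It uses assumption 2 only through one numerical consequence, and so it yields a more general statement.

\begin{theorem}\label{thm:main}
The conclusion of Theorem~\ref{thm:PSV} holds whenever $\cG$ has a bounded edge and
\begin{equation}\label{hyp}
\mu_\cG<m\,\mu_{\R^+}.
\end{equation}
\end{theorem}

By \eqref{range}, condition \eqref{hyp} holds exactly in the following two situations.
\begin{itemize}
\item \emph{$\cG$ has two half-lines and $\mu_\cG<\mu_\R$.} One example is the signpost graph of \cite[Sec.~3]{AST2}, a line joined to a loop by a segment.
\item \emph{$\cG$ has at least three half-lines.} One example is the signpost with a third half-line attached to its loop.
\end{itemize}
Neither example satisfies assumption 2 of Theorem~\ref{thm:PSV}; see \cite[Sec.~1]{PSV}.

From now on $\cG$ has a bounded edge. We denote by $K$ its compact core, that is, the union of the bounded edges, and by $|K|$ the length of $K$. The set $K$ is connected and contains the origin of every half-line. We minimize $E$ under the two inequality constraints
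\[
\|u\|_2^2\le\mu,\qquad \max_K|u|\ge\eta,
\]
with $\eta>0$ small. There are three steps.

\textbf{Step 1: a minimizer exists.} The constraints are weakly closed, and $E$ is coercive and weakly lower semicontinuous on them because $\mu<\mu_\cG$.

\textbf{Step 2: the second constraint is not active.} The energy is bounded away from zero where $\max_K|u|=\eta$, whereas the minimum is small for $\mu$ close to $\mu_\cG$.

\textbf{Step 3: the first constraint is active.} The map $s\mapsto E(\sqrt s\,u)$ is strictly concave, so it has no interior minimum.

Several ingredients are borrowed. The comparison between the infimum on a set and on its boundary follows \cite{PSV}, and so does the use of truncated solitons in Lemma~\ref{lem:A}. Replacing the $L^2$ sphere by the ball is an idea we take from Bieganowski and Mederski \cite{BM}. A constraint on the location of the maximum was used for subcritical powers in \cite{AST10}. The completion of the square is classical: it goes back in essence to Sz.-Nagy \cite{Nagy}, and is also known as the Bogomolny or Modica--Mortola trick. The two bounds we draw from it are akin to \cite[Lemmas~4.2 and~4.4]{AST2}. Apart from textbook facts, the only results we use without proof are \eqref{range} and the Brezis--Lieb lemma.

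Section~\ref{sec:bounds} contains the two lower bounds. Section~\ref{sec:min} carries out the minimization, and Section~\ref{sec:proof} supplies the estimates for Step 2 and proves both theorems.

\section{Two lower bounds for the energy}\label{sec:bounds}

Fix $u\in H^1(\cG)$ with $u\ge0$ and $u\not\equiv0$. Since $u$ vanishes at infinity, it has a maximum $M>0$. Set
\[
\rho:=3|u'|^2+u^2(M^4-u^4)\ge0,\qquad
F(s):=2\sqrt3\int_0^s t\sqrt{M^4-t^4}\,dt\quad(0\le s\le M).
\]
Then
\begin{equation}\label{rho}
6E(u)=\int_\cG\rho-M^4\|u\|_2^2 .
\end{equation}
The function $F$ is increasing and $C^1$. Since $2\sqrt3\int_0^st\sqrt{s^4-t^4}\,dt=\mu_{\R^+}s^4$, it satisfies
\begin{equation}\label{F}
2F(M)=\mu_\R M^4,\qquad \mu_{\R^+}s^4\le F(s)\le\sqrt3\,M^2s^2 .
\end{equation}
The inequality $\alpha^2+\beta^2\ge2\alpha\beta$ gives $\rho\ge|(F\circ u)'|$. Therefore
\begin{equation}\label{path}
\int_\gamma\rho\ge|F(u(x))-F(u(y))|\qquad\text{for every path $\gamma$ from $x$ to $y$.}
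\end{equation}
Our paths never cover a portion of an edge twice. They may end at infinity, in which case $u(y)=0$. In particular, if a half-line $\ell$ with origin $v$ contains a maximum point of $u$, then splitting $\ell$ at that point gives
\begin{equation}\label{peak}
\int_\ell\rho\ge 2F(M)-F(u(v)).
\end{equation}

The first bound is useful when $u$ is small on $K$, and the second when $M$ is large.

\begin{lemma}\label{lem:small}
If $m\ge2$ and $a:=\max_Ku$, then
\[
6E(u)\ge\left(\mu_\R-\|u\|_2^2-m^2|K|a^2\right)M^4+(m-2)\,\mu_{\R^+}a^4 .
\]
\end{lemma}

\begin{proof}
Let $b:=\min_Ku$. By \eqref{path}, each half-line contributes at least $F(b)$ to the integral of $\rho$. One of them contributes at least $F(b)+2F(M)-2F(a)$: this is trivial if $M=a$, and follows from \eqref{peak} if $M>a$. Hence
\[
\int_{\cG\setminus K}\rho\ge2F(M)+(m-2)F(a)-m\big(F(a)-F(b)\big).
\]
As $K$ is connected and $0\le F'(t)\le2\sqrt3M^2t$,
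\[
m\big(F(a)-F(b)\big)\le\int_K2\sqrt3\,mM^2u|u'|\le\int_K\left(3|u'|^2+m^2M^4u^2\right)\le\int_K\rho+m^2|K|a^2M^4 .
\]
Thus $\int_\cG\rho\ge2F(M)+(m-2)F(a)-m^2|K|a^2M^4$, and we conclude by \eqref{rho} and \eqref{F}.
\end{proof}

A \emph{terminal point} is a vertex of degree $1$ that is not at infinity. We denote by $2r$ the length of the shortest edge of $\cG$.

\begin{lemma}\label{lem:large}
If $\cG$ has no terminal point, then
\[
6E(u)\ge\left(\mu_\R-\|u\|_2^2\right)M^4-\frac{2\sqrt3}{r}\,\|u\|_2^2\,M^2 .
\]
\end{lemma}

\begin{proof}
A path can be continued through any vertex, and every edge has length at least $2r$. So a maximum point of $u$ is the midpoint of a path of length $2r$. Each half of this path contains a point where $u^2\le\|u\|_2^2/r$. By \eqref{path} and \eqref{F}, each half contributes at least $F(M)-\sqrt3M^2\|u\|_2^2/r$ to the integral in \eqref{rho}.
\end{proof}

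\section{A direct minimization argument}\label{sec:min}

For $\eta>0$ let
\begin{align*}
\cA_\eta&:=\Big\{u\in H^1(\cG):\ \|u\|_2^2<\mu_\cG,\ \max_K|u|\ge\eta\Big\},\\
\cB_\eta&:=\Big\{u\in H^1(\cG):\ \|u\|_2^2<\mu_\cG,\ \max_K|u|=\eta\Big\}.
\end{align*}

\begin{proposition}\label{prop:min}
If $\inf_{\cA_\eta}E<\inf_{\cB_\eta}E$ for some $\eta>0$, then the conclusion of Theorem~\ref{thm:PSV} holds.
\end{proposition}

We use the Brezis--Lieb lemma \cite{BL}: if $1\le p<\infty$, $\{f_n\}$ is bounded in $L^p$ and $f_n\to f$ almost everywhere, then $\|f_n\|_p^p=\|f\|_p^p+\|f_n-f\|_p^p+o(1)$.

\begin{proof}
Choose $w\in\cA_\eta$ with $E(w)<\inf_{\cB_\eta}E$, and put $\bar\mu:=\|w\|_2^2\in(0,\mu_\cG)$. Given $\mu\in(\bar\mu,\mu_\cG)$, we minimize $E$ on
\[
X:=\left\{u\in\cA_\eta:\ \|u\|_2^2\le\mu\right\},
\]
a set which contains $w$.

By \eqref{coerc}, a minimizing sequence $\{u_n\}$ is bounded in $H^1(\cG)$. A subsequence converges to some $u$ weakly in $H^1(\cG)$ and locally uniformly, so $u\in X$. Weak convergence and the Brezis--Lieb lemma with $p=6$ give
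\[
\|u_n-u\|_2^2=\|u_n\|_2^2-\|u\|_2^2+o(1),\qquad E(u_n)=E(u)+E(u_n-u)+o(1).
\]
For large $n$ the first identity shows that $\|u_n-u\|_2^2<\mu_\cG$, so $E(u_n-u)\ge0$ by \eqref{coerc}. The second then shows that $u$ minimizes $E$ on $X$.

Since $E(u)\le E(w)$, we have $u\notin\cB_\eta$, that is, $\max_K|u|>\eta$. If $\|u\|_2^2<\mu$, then $\sqrt s\,u\in X$ for all $s$ near $1$, and the strictly concave function
\[
s\mapsto E(\sqrt s\,u)=\frac s2\|u'\|_2^2-\frac{s^3}{6}\|u\|_6^6\qquad(s>0)
\]
has a local minimum at $s=1$. This is impossible, so $u\in H^1_\mu(\cG)$.

Finally, the condition $\max_K|u|>\eta$ is open in $H^1(\cG)$, so $X$ contains a neighborhood of $u$ in $H^1_\mu(\cG)$. Thus $u$ is a local minimizer, and hence a critical point, of $E$ on the manifold $H^1_\mu(\cG)$.
\end{proof}

\section{Proof of Theorems \ref{thm:PSV} and \ref{thm:main}}\label{sec:proof}

It remains to estimate the two infima in Proposition~\ref{prop:min}. In both lemmas we assume \eqref{hyp}, which forces $m\ge2$ by \eqref{range}.

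\begin{lemma}[Lower bound in $\cB_\eta$]\label{lem:B}
For all small $\eta>0$ we have $\inf_{\cB_\eta}E>0$.
\end{lemma}

\begin{proof}
Let $u\in\cB_\eta$. Replacing $u$ by $|u|$, we may assume $u\ge0$ and use the notation of Section~\ref{sec:bounds}. Note that $M\ge\eta$ and $\|u\|_2^2<\mu_\cG\le\mu_\R$.

If $M\le2\eta$, Lemma~\ref{lem:small} with $a=\eta$ gives
\[
6E(u)\ge\left(m\mu_{\R^+}-\mu_\cG-16m^2|K|\eta^2\right)\eta^4 .
\]
By \eqref{hyp}, the right-hand side is a positive constant once $\eta$ is small.

If $M>2\eta$, the maximum of $u$ is attained on a half-line $\ell$. Let $v$ be its origin and $s:=u(v)\le\eta$. By \eqref{rho}, \eqref{F} and \eqref{peak},
\begin{equation}\label{rest}
6E(u)\ge\int_{\cG\setminus\ell}\rho-F(s).
\end{equation}
We bound this integral in two ways. First, since $m\ge2$, some path in $\cG\setminus\ell$ joins a point of $K$ where $u=\eta$ to infinity. Also, $F'(t)\ge2\eta^2t$ on $[0,\eta]$. So \eqref{path} and \eqref{rest} give
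\begin{equation}\label{first}
6E(u)\ge F(\eta)-F(s)\ge\eta^2(\eta^2-s^2).
\end{equation}

Second, there are a path in $\cG\setminus\ell$ from $v$ to infinity and a bounded edge $e$ at $v$ that this path does not use. Indeed, if another half-line starts at $v$, take it as the path and let $e$ be any bounded edge at $v$. Otherwise, as its degree is not $2$, the vertex $v$ carries a loop or two distinct bounded edges. A path from $v$ to infinity with no repeated vertex uses no loop and only one edge at $v$, so again $e$ exists.

This path contributes at least $F(s)$ to the integral in \eqref{rest}. On $e\subset K$ we have $M^4-u^4\ge15\eta^4$. Hence, by the Sobolev embedding on $e$,
\begin{equation}\label{second}
6E(u)\ge\int_e\rho\ge\int_e\left(3|u'|^2+15\eta^4u^2\right)\ge c\,s^2,
\end{equation}
where $c>0$ depends only on $\eta$ and $\cG$. Using \eqref{first} if $s^2\le\eta^2/2$, and \eqref{second} otherwise, we obtain $12E(u)\ge\eta^2\min\{\eta^2,c\}$.
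\end{proof}

\begin{lemma}[Small energy in $\cA_\eta$]\label{lem:A}
For all small $\eta>0$ we have $\inf_{\cA_\eta}E=0$.
\end{lemma}

We need the usual solitons $\phi_\lambda(x):=\sqrt\lambda\,\phi(\lambda x)$, where $\phi(x):=\cosh^{-1/2}(2x/\sqrt3)$ and $\lambda>0$. On $\R^+$ each of them has mass $\mu_{\R^+}$ and zero energy.

\begin{proof}
By \eqref{coerc}, $E\ge0$ on $\cA_\eta$. It therefore suffices to find functions of mass less than $\mu_\cG$ whose energy tends to $0$ and whose maximum on $K$ stays away from $0$.

Suppose first that $\cG$ has a terminal point or that $\mu_\cG=\mu_\R$. If there is a terminal point, call it $x_0$ and set $k=1$. If not, let $x_0$ be the midpoint of a bounded edge and set $k=2$. Either way $k\mu_{\R^+}\le\mu_\cG$, and the open ball of radius $r$ about $x_0$ consists of $k$ segments of $K$ issuing from $x_0$. Define
\[
\psi_\lambda:=\big(\phi_\lambda-\phi_\lambda(r)\big)^+\ \text{ on }\R^+,\qquad
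w_\lambda(x):=\psi_\lambda\big(\operatorname{dist}(x,x_0)\big)\ \text{ on }\cG .
\]
Then $\|w_\lambda\|_2^2<k\mu_{\R^+}\le\mu_\cG$, and $w_\lambda(x_0)\to\infty$ as $\lambda\to\infty$. Since $|\psi_\lambda'|\le|\phi_\lambda'|$ and $\phi_\lambda^6-\psi_\lambda^6\le6\phi_\lambda(r)\phi_\lambda^5$, while $E(\phi_\lambda,\R^+)=0$,
\[
E(w_\lambda)=kE(\psi_\lambda,\R^+)\le k\,\phi_\lambda(r)\int_0^\infty\phi_\lambda^5=k\lambda^2\phi(\lambda r)\int_0^\infty\phi^5\longrightarrow0 .
\]

Suppose now that $\cG$ has no terminal point and $\mu_\cG<\mu_\R$. Take a maximizing sequence $u_n\ge0$ for the Gagliardo--Nirenberg quotient $\|u\|_6^6/(\|u\|_2^4\|u'\|_2^2)$, and multiply each $u_n$ by a positive constant so that $E(u_n)=0$. The quotient then equals $3/\|u_n\|_2^4$, so $\mu_n:=\|u_n\|_2^2\to\mu_\cG$. Lemmas~\ref{lem:small} and~\ref{lem:large} give
\[
m^2|K|\,\max_Ku_n^2\ge\mu_\R-\mu_n,\qquad (\mu_\R-\mu_n)\,\|u_n\|_\infty^2\le\frac{2\sqrt3}{r}\,\mu_n .
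\]
Hence $\liminf_n\max_Ku_n>0$, and $\|u_n\|_6^6\le\mu_n\|u_n\|_\infty^4$ is bounded. Choose $t_n\to1$ with $t_n^2\mu_n<\mu_\cG$. The functions $t_nu_n$ are as required, because
\[
E(t_nu_n)=\frac{t_n^2-t_n^6}{6}\,\|u_n\|_6^6\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $\eta$, Lemmas~\ref{lem:B} and~\ref{lem:A} give $\inf_{\cA_\eta}E=0<\inf_{\cB_\eta}E$, so Proposition~\ref{prop:min} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PSV}]
We only have to check \eqref{hyp}. For $m\ge3$ it follows from \eqref{range}. For $m=2$, the graph $\cG\setminus\ell$ consists of $K$ and one half-line. The function equal to $\phi_\lambda$ on this half-line and to $\sqrt\lambda$ on $K$ has mass $\mu_{\R^+}+\lambda|K|$ and energy $-\lambda^3|K|/6<0$. By \eqref{coerc} on $\cG\setminus\ell$, its mass exceeds $\mu_{\cG\setminus\ell}$. Letting $\lambda\to0$ and using assumption 2, we find
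\[
\mu_\cG=\mu_{\cG\setminus\ell}\le\mu_{\R^+}<2\mu_{\R^+}.\qedhere
\]
\end{proof}

\begin{remark}
The convention on vertices of degree $2$ is used once, to find the edge $e$ in \eqref{second}. This is where the argument fails for a star graph in which bounded edges are created artificially by subdividing the half-lines, in agreement with the closing remark of \cite[Sec.~5]{PSV}.
\end{remark}

\end{document}
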